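\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\Large\textbf{On the scattering Aharonov-Bohm effect\\ for an arbitrary number of coils}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of scattering of a plane wave on $n$ infinitely thin coils (point magnetic fluxes), for arbitrary positions, arbitrary fluxes and every positive energy. The wave function and the scattering amplitude are expressed through one $n\times n$ matrix, an entire function of the complex momentum angle. This matrix is given by a Fredholm equation with an elementary kernel, whose determinant is proved never to vanish. The amplitude, stripped of its forward pole, is shown to have rank exactly $n$. As a result, the positions and fluxes of the coils can be recovered at a single energy from an $n\times n$ eigenvalue problem. For integer total flux, the zero-energy solution and the scattering length are found in closed form.
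\end{abstract}

\section{Introduction}
Aharonov and Bohm \cite{AB} obtained the scattering state of an electron in the potential of one infinitely thin coil by separating variables. Once a second coil is present, rotational symmetry is lost and their method no longer applies.

Several approaches to many coils exist. \v S\v tov\'\i\v cek derived multiple-scattering series and treated collinear chains \cite{sto}, and Nambu studied contour integral representations \cite{nambu}. Asymptotics of the amplitude are known for widely separated coils \cite{IT} and for two nearby opposite fluxes \cite{BMO}. Iveti\'c \cite{ivetic} proposed, as a particular solution for $n$ coils, a plane wave multiplied by a phase factor for each coil, and argued heuristically that the momentum angle should be made complex. Such a product is discontinuous across $n$ cuts of the physical plane and contains no outgoing wave, so it yields no cross section. The strongest exact result is Bogomolny's \cite{bog}, who reduced the case $n=2$ to a Painlev\'e equation.

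For $n\ge3$ there is a general theory, including completeness of wave operators \cite{CF}, low-energy resolvent expansions \cite{CDY} and Strichartz estimates \cite{YZ}. To our knowledge, however, there is no exact solution for general positions. At real energy the multiple-scattering series is a formal expansion (see the discussion in \cite{bog}). Even at zero energy, the authors of \cite{CDY} remark that they know no general technique for computing the function and the constant that govern their expansion.

Here we give such a solution. With no restriction on the configuration, the amplitude for scattering from direction $\theta_0$ to direction $\theta$ at wave number $k>0$ is
\begin{equation}\label{amp}
f(\theta,\theta_0)=\frac{e^{-i\pi/4}}{\sqrt{2\pi k}}\;
\frac{\one^T\Psi(\theta)\Psi(\theta_0)^{-1}v}{1-e^{i(\theta-\theta_0)}},
\qquad \theta_0-2\pi<\theta<\theta_0 .
\end{equation}
The vectors $\one$ and $v$ are explicit constants. The $n\times n$ matrix $\Psi$ does not depend on $\theta_0$, and is a ratio of two convergent series of explicit integrals. We also obtain the wave function in the whole plane, invert (\ref{amp}) for the coils, and answer the question of \cite{CDY}.

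Several ingredients have a history. Multivalued solutions with $n$ branch points and their deformation equations were studied at imaginary $k$, where there is no scattering, by Sato, Miwa and Jimbo \cite{SMJ}. Related Riemann-Hilbert problems with triangular jumps appear in \cite{dub}. Factorizations like (\ref{amp}) are called embedding formulae in diffraction theory \cite{wil}. Shanin \cite{sha} derived them for surfaces with square-root branch points, together with a differential equation in the angle whose constants are to be found numerically. Proving solvability by a vanishing lemma is a standard strategy \cite{zhou}. What is new here is the explicit problem for arbitrary fluxes at real energy, the proof that it is always solvable, and the consequences drawn from it.

In section 2 the scattering state is built from $\Psi$, and the zero-energy problem is solved. Section 3 constructs $\Psi$ in the momentum representation. Section 4 derives consequences for measurable quantities.

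\section{Configuration space}
We identify the plane with $\mathbb C$ and write $x=re^{i\varphi}$. The coils sit at distinct points $a_1,\dots,a_n$, and $\varphi_j=\arg(x-a_j)$. The equation is
\begin{equation}\label{schr}
(-i\nabla+\mathbf A)^2\psi=k^2\psi,\qquad \mathbf A=\sum_j\alpha_j\nabla\varphi_j .
\end{equation}
Integer parts of the fluxes can be gauged away, so we take $0<\alpha_j<1$ and put
\[
\lambda_j=e^{2\pi i\alpha_j},\qquad \beta=\sum_j\alpha_j,\qquad \lambda=e^{2\pi i\beta}.
\]
After rotating the axes and renumbering, $\Im a_1<\dots<\Im a_n$. Fix $\varepsilon\in(0,\pi/4)$ with
\begin{equation}\label{eps}
\varepsilon<\arg(a_j-a_l)<\pi-\varepsilon\qquad(j>l).
\end{equation}

Cut the plane along the disjoint rays $a_j-\mathbb R_+$, take $|\varphi_j|<\pi$, and set $\psi=e^{-i\sum_j\alpha_j\varphi_j}u$. The scattering state with incident direction $\theta_0\in\mathbb R$ is defined by three conditions.
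\begin{itemize}
\item[(a)] Off the cuts, $(\Delta+k^2)u=0$. The function $u$ continues smoothly across the $j$-th cut from above and from below, and the two continuations obey $u^\uparrow=\lambda_ju^\downarrow$. Equivalently, $\psi$ is a single-valued solution of (\ref{schr}).
\item[(b)] $u$ is bounded near each coil. This is the condition used in \cite{AB}, and corresponds to the Friedrichs extension.
\item[(c)] Continue $u$ from the positive real axis around the outside of a large disc, so that $u(r,\varphi+2\pi)=\lambda u(r,\varphi)$. Then $(\partial_r-ik)(u-u_\beta)=o(r^{-1/2})$ uniformly in $\varphi$. Here $u_\beta$ is the Aharonov-Bohm wave (\ref{ABseries}) of one coil at the origin carrying the fractional part of $\beta$.
\end{itemize}

There is at most one such state, by the usual argument (cf.\ \cite{bog}). The difference $h$ of two of them has the single-valued conserved current $\Im(\bar h\nabla h)$. Near $a_j$ it expands in Bessel functions $J_{|m+\alpha_j|}$, so no current enters the coils. Far away, $h=\sum_mc_mH^{(1)}_{|m+\beta|}(kr)e^{i(m+\beta)\varphi}$, which carries the total current $4\sum_m|c_m|^2$. Hence all $c_m$ vanish, and $h=0$ by analyticity.

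We shall superpose plane waves with a complex momentum angle $\theta$. Throughout, $z=e^{i\theta}$, $t=\Im\theta$, and
\[
w(x,\theta)=e^{ikr\cos(\theta-\varphi)}=\exp\Big[\frac{ik}2\Big(\bar xz+\frac xz\Big)\Big].
\]
The $\theta$-plane is foliated by the level curves $\Gamma_s$ of the function
\[
s(\theta)=\Re\theta+\arctan\sinh t ,
\]
which we orient from $t=+\infty$ to $t=-\infty$. On $\Gamma_s$ one has
$\Im\cos(\theta-\varphi)=[\cos(s-\varphi)\sinh t-\sin(s-\varphi)]\tanh t$, and therefore
\begin{equation}\label{est}
|w(x,\theta)|\le\exp\big[kr\big(1-\cos(s-\varphi)\sinh t\tanh t\big)\big].
\end{equation}
We call a function \emph{rapidly small} if it is $O(\exp(-ce^{|t|}))$ for some $c>0$. Thus $w$ is rapidly small on $\Gamma_s$ when $|s-\varphi|<\pi/2$. On $\Gamma_\varphi$, the path of steepest descent, $w=e^{ikr-kr\sinh t\tanh t}$.

The integrands in this section have poles at $\theta_0+2\pi m$. Unless stated otherwise, contours are bent within a bounded region so that the poles with $m\ge0$ lie on the side of larger $s$, and those with $m<0$ on the other side.

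\subsection{Single coil}
For one coil of flux $\alpha$ at the origin, the solution of \cite{AB} is
\begin{equation}\label{ABseries}
u_\alpha=\sum_{m\in\mathbb Z}(-i)^{|m+\alpha|}J_{|m+\alpha|}(kr)\,e^{i(m+\alpha)(\varphi-\theta_0+\pi)} .
\end{equation}
We need its familiar contour form,
\begin{equation}\label{ABint}
u_\alpha=w(x,\theta_0)+(1-e^{2\pi i\alpha})\int_{\Gamma_\varphi}K_\alpha w\,d\theta,\qquad
K_\alpha=\frac{e^{i\alpha(\theta-\theta_0)}}{2\pi(1-e^{i(\theta-\theta_0)})}.
\end{equation}
To check it, write the second term as the integral of $K_\alpha w$ over $\Gamma_\varphi$ minus that over its translate by $2\pi$. This equals the pole contribution $-w(x,\theta_0)$ plus one loop in each half-plane. On the loops, expand $K_\alpha$ in a geometric series and use
$2\pi i^\nu J_\nu(\rho)=\int_{-\pi/2+i\infty}^{3\pi/2+i\infty}e^{i\rho\cos\theta+i\nu\theta}d\theta$. The result is (\ref{ABseries}).

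\subsection{Multiple coils}
Let $\Lambda=\operatorname{diag}(\lambda_j)$, let $\one$ be the column of $n$ ones, and let $L$ be the matrix with ones strictly below the diagonal and zeros elsewhere. Define
\[
S_+=I+(I-\Lambda)L,\qquad S_-=\Lambda-(I-\Lambda)L^T,\qquad v_j=(1-\lambda_j)\lambda_1\cdots\lambda_{j-1}.
\]
Since $I+L+L^T=\one\one^T$ and sums of the $v_j$ telescope,
\begin{equation}\label{alg}
S_+-S_-=(I-\Lambda)\one\one^T,\qquad S_+v=(I-\Lambda)\one,\qquad \one^Tv=1-\lambda .
\end{equation}
The positions of the coils enter through
\[
D(\theta)=\operatorname{diag}(d_j),\qquad d_j(\theta)=e^{-i\alpha_j\theta}w(a_j,\theta).
\]
We use two overlapping strips, which together cover a period:
\[
\Sigma_0=\{|s|\le\pi/2+\varepsilon\},\qquad \Sigma_1=\{|s-\pi|\le\pi/2+\varepsilon\}.
\]

The \emph{normalized forms} of a vector or matrix function $G(\theta)$ are $DG$ on $\Sigma_0$ and $DS_+G$ on $\Sigma_1$. We call an entire $G$ \emph{admissible} if it has two properties. First,
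\begin{equation}\label{mon}
S_+G(\theta+2\pi)=S_-G(\theta),\quad\text{or equivalently}\quad G(\theta+2\pi)=(I-v\one^T)G(\theta).
\end{equation}
Second, at each of the ends $z\to0$ and $z\to\infty$, the two normalized forms have a common uniform asymptotic expansion in integer powers of $z$, with finitely many unbounded terms.

\begin{theorem}\label{T1}
For all positions, all fluxes and all $k>0$, there is exactly one admissible $n\times n$ matrix $\Psi$ whose normalized forms behave as
\[
I+Y_1/z+O(z^{-2})\quad(z\to\infty),\qquad Y_0+O(z)\quad(z\to0),
\]
with some constant matrices $Y_0,Y_1$. It satisfies $\det(D\Psi)=1$. Its columns are given by the Fredholm equation (\ref{fred}), whose determinant is never zero.
\end{theorem}

The proof is given in section 3. We first show that $\Psi$ solves the scattering problem.

\begin{theorem}\label{T2}
The scattering state is
\begin{equation}\label{sol}
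u(x)=w(x,\theta_0)+\sum_{j=1}^n\int_{\Gamma_{\varphi_j/2}}G_j(\theta)\,w(x,\theta)\,d\theta,\qquad
G(\theta)=\frac{\Psi(\theta)\Psi(\theta_0)^{-1}v}{2\pi(1-e^{i(\theta-\theta_0)})}.
\end{equation}
For $\theta_0-2\pi<\varphi<\theta_0$, its continuation described in (c) equals
\[
w(x,\theta_0)+f(\varphi,\theta_0)\,e^{ikr}r^{-1/2}+O(r^{-3/2}),
\]
with $f$ given by (\ref{amp}). The differential cross section is $|f|^2$.
\end{theorem}

\begin{proof}
The meromorphic vector $G$ obeys (\ref{mon}), and its residue at $\theta_0$ is $-v/2\pi i$. Put $\mu_j=\min(\alpha_j,1-\alpha_j)$. Theorem \ref{T1} gives, for $|t|\ge1$,
\begin{equation}\label{dec}
w(a_j,\theta)G_j=O(e^{-\mu_j|t|})\ \text{ on }\Sigma_0,\qquad
w(a_j,\theta)(S_+G)_j=O(e^{-\mu_j|t|})\ \text{ on }\Sigma_1 .
\end{equation}
Write $w(x,\theta)=w(a_j,\theta)w(x-a_j,\theta)$ and apply (\ref{est}) to the second factor. The $j$-th integral then converges, and its contour can be replaced by any $\Gamma_s$ with $|s|\le\pi/2+\varepsilon$ and $|s-\varphi_j|<\pi/2$. It therefore solves the Helmholtz equation and continues to $|\varphi_j|<\pi+\varepsilon$.

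\emph{Condition (b).} For each $x$ in the cut plane, one of the three fixed contours $s=0,\pm\pi/2$ is allowed. Outside its bent part, $|w(x-a_j,\theta)|\le e^{k|x-a_j|}$. By (\ref{dec}) the $j$-th integral is bounded near $a_j$, and the other terms are smooth there.

\emph{Condition (a).} Near the $j$-th cut, (\ref{eps}) gives $\varepsilon<\varphi_l<\pi$ for $l<j$, and $-\pi<\varphi_l<-\varepsilon$ for $l>j$. We use $\Gamma_{\pi/2+\varepsilon}$ for the terms $l<j$ and for the $j$-th term of $u^\uparrow$. We use $\Gamma_{-\pi/2-\varepsilon}$ for the terms $l>j$ and for the $j$-th term of $u^\downarrow$. By the definition of $S_\pm$,
\[
u^\uparrow-\lambda_ju^\downarrow=(1-\lambda_j)w(x,\theta_0)
+\int_{\Gamma_{\pi/2+\varepsilon}}(S_+G)_j\,w\,d\theta
-\int_{\Gamma_{-\pi/2-\varepsilon}}(S_-G)_j\,w\,d\theta .
\]
By (\ref{mon}), the last integral is that of $(S_+G)_jw$ over $\Gamma_{3\pi/2-\varepsilon}$, now bent to pass on the other side of $\theta_0$. Between the two contours $|s-\pi|\le\pi/2-\varepsilon$ for large $|t|$, while $\varphi_j$ is close to $\pi$. The integrand is thus rapidly small there, by (\ref{est}) and (\ref{dec}). The contours enclose only the pole $\theta_0$, counterclockwise. By (\ref{alg}) it contributes $-(S_+v)_jw(x,\theta_0)=-(1-\lambda_j)w(x,\theta_0)$. Hence $u^\uparrow=\lambda_ju^\downarrow$.

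\emph{Condition (c).} For large $r$ and small $\varphi$, all contours can be moved to $\Gamma_\varphi$, so that
\begin{equation}\label{ext}
u=w(x,\theta_0)+\int_{\Gamma_\varphi}Fw\,d\theta,\qquad F=\one^TG .
\end{equation}
Equations (\ref{alg}) and (\ref{mon}) give $F(\theta+2\pi)=\lambda F(\theta)$. Together with (\ref{dec}), this shows that $F=O(e^{kR_0\cosh t})$ throughout $|t|\ge1$, where $R_0=\max_j|a_j|$. The right side of (\ref{ext}) is therefore real analytic for $r>2R_0$ and all real $\varphi$, and it is the continuation required in (c).

Let $\{\beta\}$ be the fractional part of $\beta$. The functions $F$ and $(1-\lambda)K_{\{\beta\}}$ have the same quasi-periodicity and the same residue at $\theta_0$. Their difference $F_1$ is thus entire, and by (\ref{ABint})
\[
u-u_\beta=e^{ikr}\int_{\Gamma_\varphi}F_1(\theta)\,e^{-kr\sinh t\tanh t}\,d\theta .
\]
Laplace's method gives $(\partial_r-ik)(u-u_\beta)=O(r^{-3/2})$, uniformly in $\varphi$.

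Finally, for $\theta_0-2\pi<\varphi<\theta_0$ the contour in (\ref{ext}) needs no bending. Laplace's method then gives $f=e^{-i\pi/4}\sqrt{2\pi/k}\,F(\varphi)$, which is (\ref{amp}).
\end{proof}

For one coil at the origin $\Psi=e^{i\alpha\theta}$, and (\ref{amp}) gives the Aharonov-Bohm cross section $\sin^2\pi\alpha\big/\big(2\pi k\sin^2\frac{\theta-\theta_0}2\big)$. In general, the first term of (\ref{sol}) contributes to $\psi$ a plane wave with one phase factor per coil, in the spirit of \cite{ivetic}. The $n$ integrals remove its discontinuities.

\subsection{Zero energy}
Let $\beta$ be an integer, so that $1\le\beta\le n-1$. By \cite[Theorem 2 and Remark 1]{CDY}, there is a unique $g$ that satisfies (a) and (b) with $k=0$ and whose continuation around infinity is $\log r-C+o(1)$ for some constant $C$. The leading energy-dependent term of the resolvent is determined by $g$ and $C$, and $e^C$ plays the role of the scattering length. Both can be computed directly.

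Let $Q$ be the monic polynomial of degree $\beta-1$ orthogonal to all polynomials of lower degree with respect to the weight $W=\prod_j|x-a_j|^{-2\alpha_j}$ on the plane. The integrals involved converge, and the Gram matrix of the lower powers is positive definite, so $Q$ is well defined. Let $\tilde Q$, of degree $n-\beta-1$, be the corresponding polynomial for the fluxes $1-\alpha_j$.

\begin{proposition}
With these definitions,
\begin{gather}
C=\lim_{R\to\infty}\Big[\log R-\frac1{2\pi}\int_{|x|<R}|Q|^2W\,d^2x\Big],\label{cap}\\
g(x)=\frac12\int_{a_1}^x\Big[\tilde Q(\xi)\prod_j(\xi-a_j)^{\alpha_j-1}d\xi+\overline{Q(\xi)\prod_j(\xi-a_j)^{-\alpha_j}d\xi}\,\Big].\label{g}
\end{gather}
\end{proposition}

\begin{proof}
Near $a_j$, separation of variables gives
$g=(x-a_j)^{\alpha_j}h_1+\overline{(x-a_j)^{1-\alpha_j}h_2}$ with $h_1,h_2$ holomorphic. It follows that $Q_1=2\,\overline{\partial_{\bar x}g}\,\prod_j(x-a_j)^{\alpha_j}$ is single valued and entire. Since $\partial_{\bar x}g\sim1/(2\bar x)$ at infinity, $Q_1$ is a monic polynomial of degree $\beta-1$.

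For a polynomial $q$, put $\eta=q\prod_j(x-a_j)^{-\alpha_j}$. The product $g\eta$ has no jumps and is $O(|x-a_j|^{-\alpha_j})$ at the coils. Stokes' theorem therefore gives
\[
\frac12\int_{|x|<R}q\,\overline{Q_1}\,W\,d^2x=\int_{|x|<R}\partial_{\bar x}(g\eta)\,d^2x=\frac1{2i}\oint_{|x|=R}g\eta\,dx .
\]
If $\deg q<\beta-1$, the right side tends to zero, so $Q_1=Q$. If $q=Q$, it equals $\pi(\log R-C)+o(1)$, which is (\ref{cap}). The same argument applied to $\bar g$, which has fluxes $1-\alpha_j$, gives $\partial_xg$. Since $g(a_1)=0$, (\ref{g}) follows.
\end{proof}

For two coils at distance $d$ with fluxes $\alpha$ and $1-\alpha$, we have $Q=1$ and (\ref{cap}) is a complex beta integral. It gives $C=\log d+\gamma+\frac12[\psi_0(\alpha)+\psi_0(1-\alpha)]$, where $\gamma$ is Euler's constant and $\psi_0$ is the digamma function. For $\alpha=\frac14,\frac13,\frac12$ this yields $e^C=d/8,\ d/3^{3/2},\ d/4$, in agreement with \cite{BMO}.

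\section{Momentum representation}
We now prove Theorem \ref{T1}. The main difficulty is to exclude solutions of the homogeneous problem, and for this we use a momentum-space form of current conservation.

\subsection{Positivity}
\begin{lemma}\label{L1}
Let $G$ be an admissible vector whose normalized forms tend to $b$ as $z\to\infty$ and to $b_0$ as $z\to0$. Then
\[
\int_0^{2\pi}|\one^TG(\theta)|^2d\theta=4\pi\Re\big[b^*(I-\Lambda)^{-1}b_0\big].
\]
\end{lemma}

\begin{proof}
Put $M=(I-\Lambda)^{-1}S_+=(I-\Lambda)^{-1}+L$. Since $\Re(1-\lambda_j)^{-1}=\frac12$, we have $M+M^*=\one\one^T$. By (\ref{alg}), relation (\ref{mon}) becomes $MG(\theta+2\pi)=-M^*G(\theta)$. The entire function $P(\theta)=G(\bar\theta)^*MG(\theta)$ then satisfies
\[
P(\theta+2\pi)=-[MG(\bar\theta+2\pi)]^*G(\theta)=P(\theta),
\]
and $\Re P=\frac12|\one^TG|^2$ on the real axis.

Because $k$ is real, $\overline{d_j(\bar\theta)}=1/d_j(\theta)$. Also $d_j(\theta+2\pi)=d_j(\theta)/\lambda_j$. With $X=DG$ and $\tilde X=DS_+G$, the two expressions for $P$ therefore read
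\[
P(\theta)=\sum_j\frac{\overline{X_j(\bar\theta)}\,\tilde X_j(\theta)}{1-\lambda_j}
=\sum_j\frac{\overline{\tilde X_j(\bar\theta+2\pi)}\,X_j(\theta)}{1-\lambda_j}.
\]
Let $t\to+\infty$. If $0\le\Re\theta\le\pi$, then $\bar\theta\in\Sigma_0$ and $\theta\in\Sigma_1$, and we use the first sum. If $-\pi\le\Re\theta\le0$, then $\bar\theta+2\pi\in\Sigma_1$ and $\theta\in\Sigma_0$, and we use the second. In both cases $P\to b^*(I-\Lambda)^{-1}b_0$ uniformly. By Cauchy's theorem this limit is the mean of $P$ over a real period. Taking real parts finishes the proof.
\end{proof}

\begin{lemma}\label{L2}
An admissible vector $G$ with $\one^TG\equiv0$ vanishes identically.
\end{lemma}

\begin{proof}
By (\ref{mon}), $G$ is $2\pi$-periodic. Suppose $G_l=0$ for all $l<j$, so that $(S_+G)_j=G_j$. Then $q=w(a_j,\theta)G_j$ is holomorphic in $z\ne0$, and on both strips $e^{-i\alpha_j\theta}q$ is the $j$-th component of the normalized form. Hence $q$ has polynomial growth at $0$ and $\infty$, and is a Laurent polynomial. Since $\alpha_j\notin\mathbb Z$, the function $z^{-\alpha_j}q$ has an expansion in integer powers only if $q=0$. Induction on $j$ gives $G=0$.
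\end{proof}

\subsection{Integral equation}
Choose numbers $\pi/2+\varepsilon>\sigma_1>\dots>\sigma_n>\pi/2-\varepsilon$, and set
\[
\begin{array}{lll}
c_{jl}=1-\lambda_j, & \Gamma^{jl}=\Gamma_{\sigma_l} & \text{for } l<j,\\[2pt]
c_{jl}=\lambda_j^{-1}-1,\quad & \Gamma^{jl}=\Gamma_{\sigma_l-\pi}\quad & \text{for } l>j.
\end{array}
\]
These contours are not bent. For $b\in\mathbb C^n$, consider
\begin{equation}\label{fred}
y_j(\theta)=b_j+\sum_{l\ne j}\frac{c_{jl}}{2\pi}\int_{\Gamma^{jl}}
\frac{e^{i(\alpha_l-\alpha_j)\theta'}\,w(a_j-a_l,\theta')}{1-e^{i(\theta-\theta')}}\;y_l(\theta')\,d\theta' ,
\end{equation}
where the unknown $y_j$ lives on $\Gamma_{\sigma_j}\cup\Gamma_{\sigma_j-\pi}$. The numerator of the kernel is $d_j/d_l$. By (\ref{eps}) and (\ref{est}),
\begin{equation}\label{small}
d_j/d_l\ \text{ is rapidly small on }\
\begin{cases}|s-\pi/2|\le\varepsilon,& l<j,\\ |s+\pi/2|\le\varepsilon,& l>j.\end{cases}
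\end{equation}
The denominator is bounded away from zero, because $\theta$ and $\theta'$ lie on curves that are a positive distance apart modulo $2\pi$. In the variable $\tanh t$, (\ref{fred}) is therefore a Fredholm system of the second kind on $[-1,1]$ with a continuous kernel.

\begin{proof}[Proof of Theorem \ref{T1}]
We first show that each continuous solution $y$ gives an admissible vector $G$ whose normalized forms are bounded and tend to $b$ as $z\to\infty$.

\emph{Extension of $y$.} The right side of (\ref{fred}) extends $y_j$ to a $2\pi$-periodic function, analytic off the curves $\Gamma^{jl}+2\pi\mathbb Z$. In particular, $y_l$ is analytic and bounded in strips around $\Gamma_{\sigma_l}$ and $\Gamma_{\sigma_l-\pi}$, so each contour can be pushed slightly away from $\theta$. By the residue theorem, $y_j$ jumps by $c_{jl}(d_j/d_l)y_l$ when $\Gamma^{jl}$ is crossed towards larger $s$. Next, expand $(1-z/z')^{-1}$ as a finite geometric sum with remainder and use (\ref{small}). This gives uniform asymptotic expansions of $y$, in nonnegative powers of $z$ at $0$ and of $1/z$ at $\infty$. The latter starts with $b$.

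\emph{Definition of $G$.} For $\sigma_1-2\pi<s<\sigma_n+\pi$, define $G$ by
\begin{equation}\label{defG}
\frac{y_j}{d_j}=G_j+\sum_{l<j,\ s>\sigma_l}c_{jl}G_l-\sum_{l>j,\ s<\sigma_l-\pi}c_{jl}G_l .
\end{equation}
At any point only one kind of sum occurs, so this system is triangular with unit diagonal. Near $\Gamma_{\sigma_l}$ and $\Gamma_{\sigma_l-\pi}$, the ordering of the $\sigma$'s gives $G_l=y_l/d_l$. The term that switches on or off across such a curve thus reproduces exactly the jump of the left side. The jumps of $G$ then solve a homogeneous triangular system, so they vanish, and $G$ is analytic.

\emph{Admissibility.} For $s$ near $\pi$, (\ref{defG}) reads $y=DS_+G$. For $s$ near $-\pi$, it reads $y=D\Lambda^{-1}S_-G$. Since $y$ is periodic and $D(\theta+2\pi)=\Lambda^{-1}D(\theta)$, relation (\ref{mon}) holds, and it extends $G$ to an entire function.

On $\Sigma_0$, (\ref{small}) and (\ref{defG}) show that $DG-y$ is rapidly small. On $\Sigma_1$ the same is true of $DS_+G-y$, as we see in three parts. For $|s-\pi|\le\pi/2-\varepsilon$ it is zero. For $|s-\pi/2|\le\varepsilon$, the matrix $DS_+D^{-1}-I$ is rapidly small. For $|s-3\pi/2|\le\varepsilon$, we have $(DS_+G)(\theta)=(D\Lambda^{-1}S_-G)(\theta-2\pi)$, and $D\Lambda^{-1}S_-D^{-1}-I$ is rapidly small at $\theta-2\pi$. Both normalized forms therefore have the expansions of $y$, as claimed.

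\emph{Solvability.} Let $b=0$. Lemma \ref{L1} gives $\one^TG\equiv0$, Lemma \ref{L2} gives $G=0$, and (\ref{defG}) gives $y=0$. By the Fredholm alternative, the determinant of (\ref{fred}) is nonzero and the equation is solvable for every $b$. Taking the unit vectors for $b$ gives the columns of $\Psi$. The same two lemmas, applied to the difference of two solutions, give uniqueness.

Finally, $\det S_+=1$ and $\det S_-=\lambda$. Hence $\det(D\Psi)$ is entire, periodic and bounded, and it equals its limit $1$.
\end{proof}

Fredholm's classical formulas now express $\Psi$ as a ratio of two series of multiple integrals of the kernel in (\ref{fred}). Unlike an expansion obtained by iteration, these series converge absolutely for every configuration and every $k>0$.

\subsection{Differential equation}
Write $a$, $\bar a$ and $\alpha$ for the diagonal matrices with entries $a_j$, $\bar a_j$ and $\alpha_j$.

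\begin{proposition}
The matrix $\Psi$ satisfies
\begin{equation}\label{ode}
\frac{d\Psi}{d\theta}=\Psi\Big(\frac k2\,\bar a\,z+i\alpha+\frac k2[\bar a,Y_1]-\frac k2\,Y_0^{-1}aY_0\,z^{-1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{mon}), $\Psi^{-1}\Psi'$ is periodic, hence holomorphic in $z\neq0$. If $Y$ is the normalized form on either strip, then
\[
\Psi^{-1}\Psi'=Y^{-1}\Big(i\alpha+\frac k2\big(\bar az-az^{-1}\big)\Big)Y+Y^{-1}Y' .
\]
By Cauchy's estimates, the expansions of $Y$ can be differentiated on slightly narrower strips, which still cover a period. It follows that $\Psi^{-1}\Psi'$ minus the bracket in (\ref{ode}) is bounded at $z=0$ and vanishes at $z=\infty$. By Liouville's theorem it is zero.
\end{proof}

Thus the whole angular dependence of the amplitude is governed by a linear system of order $n$ whose coefficients are trigonometric polynomials of degree one. Its constants are fixed by (\ref{fred}).

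\section{Experiment}
We derive two consequences for quantities that a scattering experiment could measure.

The first concerns the transport cross section, which gives the drag exerted by the beam. Put $c=\Psi(\theta_0)^{-1}v$. Formula (\ref{amp}) and Lemma \ref{L1}, applied to $\Psi c$, give
\[
\int_{\theta_0-2\pi}^{\theta_0}|f|^2\big(1-\cos(\theta-\theta_0)\big)\,d\theta=\frac1k\Re\big[c^*(I-\Lambda)^{-1}Y_0\,c\big].
\]
For one coil this is $(2/k)\sin^2\pi\alpha$. It is always strictly positive, by Lemma \ref{L2} and because $c\ne0$. No arrangement of coils is therefore invisible, at any energy or from any direction.

The second is the inverse problem. Uniqueness theorems for fluxes hidden in obstacles are reviewed in \cite{eskin}. For point fluxes, the reconstruction reduces to linear algebra. Suppose that $f$ is known at one $k$, for $\theta$ and $\theta_0$ in arbitrarily short open intervals $U$ and $U_0$. Put
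\[
N(\theta,\theta_0)=\big(1-e^{i(\theta-\theta_0)}\big)f(\theta,\theta_0).
\]

\begin{theorem}\label{T3}
The functions $N(\cdot,\theta_0)$ on $U$, with $\theta_0\in U_0$, span a space of dimension exactly $n$. If the row $\Phi=(\Phi_1,\dots,\Phi_n)$ is any basis of this space, there are unique constant matrices $B_+,B_0,B_-$ such that
\begin{equation}\label{inv}
\Phi'=\Phi\,\big(B_+e^{i\theta}+B_0+B_-e^{-i\theta}\big).
\end{equation}
The eigenvalues of $B_+$ are the distinct numbers $k\bar a_j/2$. In a basis that diagonalizes $B_+$, the corresponding diagonal entries of $B_0$ are $i\alpha_j$.
\end{theorem}

\begin{proof}
The statement is covariant under rotations, so we may use the axes of section 2. Up to a constant factor, $N=\one^T\Psi(\theta)\Psi(\theta_0)^{-1}v$.

If $q(z)$ is a vector of Laurent polynomials, then $\Psi q$ is admissible. By analyticity and Lemma \ref{L2},
\begin{equation}\label{indep}
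\one^T\Psi q=0\ \text{ on }U\quad\Longrightarrow\quad q=0 .
\end{equation}
In particular, the $n$ entries of $\one^T\Psi$ are linearly independent.

Next we show that the vectors $\Psi(\theta_0)^{-1}v$, $\theta_0\in U_0$, span $\mathbb C^n$. Let $\ell$ be a constant row that annihilates them, and put $Z=\ell\Psi^{-1}$. Then $Zv\equiv0$, so $Z$ is periodic by (\ref{mon}). The rows $ZD^{-1}$ on $\Sigma_0$ and $ZS_+^{-1}D^{-1}$ on $\Sigma_1$ equal $\ell Y^{-1}$, and so have expansions in integer powers of $z$. If $Z_l=0$ for all $l>j$, then $(ZS_+^{-1})_j=Z_j$. As in Lemma \ref{L2}, $Z_j/w(a_j,\theta)$ is then a Laurent polynomial whose product with $z^{\alpha_j}$ has an expansion in integer powers, so $Z_j=0$. Descending induction gives $\ell=0$.

This proves the claim about the dimension, and shows that $\Phi=\one^T\Psi T$ with $T$ constant and invertible. Equation (\ref{ode}) now gives (\ref{inv}), with
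\[
B_+=\frac k2\,T^{-1}\bar aT,\qquad B_0=T^{-1}\Big(i\alpha+\frac k2[\bar a,Y_1]\Big)T .
\]
The three matrices are unique by (\ref{indep}). The last claim holds because $[\bar a,Y_1]$ has zero diagonal.
\end{proof}

It follows that $n$ generic incident directions supply a basis $\Phi$. By (\ref{indep}), the $3n$ functions $\Phi_l$ and $e^{\pm i\theta}\Phi_l$ are linearly independent. The values of $\Phi$ and $\Phi'$ at $3n$ generic angles therefore determine $B_\pm$ and $B_0$ through a linear system. One diagonalization then gives all the positions and all the fluxes modulo integers.

\section{Conclusion and outlook}
Continuing the momentum angle to complex values leads to a complete solution of the scattering problem for any finite set of thin coils. The wave function (\ref{sol}) and the amplitude (\ref{amp}) are determined by one matrix, which exists for every configuration and every positive energy. Conversely, the amplitude at one energy determines the coils by finite-dimensional linear algebra. For integer total flux, the zero-energy solution and the scattering length reduce to quadratures.

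An elementary formula for $\Psi$ should not be expected, since two coils already lead to Painlev\'e transcendents \cite{bog}. The reconstruction of Theorem \ref{T3} uses the phase of the amplitude, and we have not studied its stability under noise. Other boundary conditions at the coils, and the relation between resonances and the complex zeros of the determinant of (\ref{fred}), remain to be examined.

\begin{thebibliography}{99}
\bibitem{AB} Y. Aharonov, D. Bohm, Phys. Rev. \textbf{115} 485 (1959)
\bibitem{sto} P. \v S\v tov\'\i\v cek, Phys. Lett. A \textbf{142} 5 (1989); Duke Math. J. \textbf{76} 303 (1994)
\bibitem{nambu} Y. Nambu, Nucl. Phys. B \textbf{579} 590 (2000)
\bibitem{IT} H. T. Ito, H. Tamura, Asymptot. Anal. \textbf{34} 199 (2003)
\bibitem{BMO} E. Bogomolny, S. Mashkevich, S. Ouvry, \textit{Scattering on two Aharonov-Bohm vortices with opposite fluxes}, arXiv:1003.0294
\bibitem{ivetic} B. Iveti\'c, \textit{On the scattering Aharonov-Bohm effect}, arXiv preprint (2019)
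\bibitem{bog} E. Bogomolny, \textit{Scattering on two Aharonov-Bohm vortices}, arXiv:1508.04616
\bibitem{CF} M. Correggi, D. Fermi, \textit{Schr\"odinger operators with multiple Aharonov-Bohm fluxes}, arXiv:2306.08910
\bibitem{CDY} T. J. Christiansen, K. Datchev, M. Yang, \textit{Low energy resolvent asymptotics of the multipole Aharonov-Bohm Hamiltonian}, arXiv:2408.03233
\bibitem{YZ} M. Yang, J. Zhang, \textit{Strichartz estimates for Schr\"odinger equations with the multipole Aharonov-Bohm Hamiltonian}, arXiv:2605.24361
\bibitem{SMJ} M. Sato, T. Miwa, M. Jimbo, Publ. RIMS \textbf{15} 577 (1979); \textbf{15} 871 (1979)
\bibitem{dub} B. Dubrovin, Commun. Math. Phys. \textbf{152} 539 (1993)
\bibitem{wil} M. H. Williams, Q. J. Mech. Appl. Math. \textbf{35} 103 (1982)
\bibitem{sha} A. V. Shanin, Zap. Nauchn. Sem. POMI \textbf{342} 233 (2007); \textbf{354} 220 (2008)
\bibitem{zhou} X. Zhou, SIAM J. Math. Anal. \textbf{20} 966 (1989)
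\bibitem{eskin} G. Eskin, \textit{Aharonov-Bohm effect revisited}, arXiv:1504.04784
\end{thebibliography}
\end{document}
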